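# Local energy bounds for modular Hamiltonians of Gaussian states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chialastri and Sanders bounded three functions of the modular Hamiltonian of a Gaussian state by its total energy. They treated positive perturbations of the vacuum on the whole of Minkowski space and left bounded regions open. We prove their estimate with constant $8E/m$ for every region and every centred Gaussian state of finite energy, on every complete ultrastatic spacetime. We find the optimal global form of their other two estimates and show that these two fail on every bounded region of Minkowski space. We also replace the total energy by the averaged energy in an arbitrarily thin neighbourhood of the region. It follows that finite local energy implies local quasi-equivalence, without the Hadamard condition.

## 1. Introduction

### 1.1 Setting

Let $D$ be a real vector space with an antisymmetric form $\sigma$. Real forms are extended sesquilinearly to $D_{\mathbb C}$, and real operators linearly. Schatten norms are written $\|\cdot\|_p$.

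A *state* is an inner product $\mu$ on $D$ with $\mu\pm i\sigma\ge0$. It stands for the centred Gaussian state $W(f)\mapsto e^{-\mu(f,f)/4}$ of the Weyl algebra. On the $\mu$-completion $\mathcal K_\mu$ of $D_{\mathbb C}$, define the self-adjoint contraction $\Sigma$ by $i\sigma(f,g)=\mu(f,\Sigma g)$. The one-particle modular Hamiltonian is $K=2\operatorname{artanh}\Sigma$ [L, CS], where we allow the values $\pm\infty$. With $\Theta=\arcsin\Sigma$,
$$\tanh(K/2)=\sin\Theta,\qquad \operatorname{sech}(K/2)=\cos\Theta .$$

If two states $\mu_0,\mu_1$ have equivalent norms, write $\mu_1=\mu_0(\cdot,(1+\delta)\,\cdot)$ and $B=(1+\delta)^{1/2}$. As in [CS], we identify $\mathcal K_1$ with $\mathcal K_0$ by the unitary $f\mapsto Bf$. Then
$$\Sigma_1=B^{-1}\Sigma_0B^{-1}.\tag{1.1}$$

Suppose $\mu_0$ is *pure*, meaning $\Sigma_0^2=1$, and put $P_\pm=\frac12(1\pm\Sigma_0)$. For bounded $\delta$, the operators $P_\pm\delta P_\pm=P_\pm(1+\delta\mp\Sigma_0)P_\pm$ are positive. The expected particle number is
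$$N=\tfrac14\sum_\pm\operatorname{tr}P_\pm\delta P_\pm\in[0,\infty].$$

**The scalar field.** Let $\mathcal C$ be a complete Riemannian manifold of dimension $n$, let $m>0$, and put $\omega=(-\Delta+m^2)^{1/2}$. For open $O\subset\mathcal C$ let $D(O)=C_c^\infty(O,\mathbb R)^2$, and let $D=D(\mathcal C)$. The symplectic form and the vacuum are
$$\sigma(u,v)=\int(u_0v_1-u_1v_0),\qquad \mu_0(u,v)=\int(u_0\,\omega v_0+u_1\,\omega^{-1}v_1).$$

Let $\mathcal H$ be the real completion of $D$ for $\langle\cdot,\cdot\rangle=\mu_0$, and let $\mathcal H(O)$ be the closure of $D(O)$. With $Ju=(\omega^{-1}u_1,-\omega u_0)$ we have $\sigma=\langle\cdot,J\cdot\rangle$ and $\Sigma_0=iJ$. The Klein–Gordon evolution is $U_t=e^{t\omega J}$.

A state $\mu=\mu_1$ has *finite energy* if $\delta$ is bounded and
$$E=\tfrac14\sum_\pm\operatorname{tr}\big(\omega^{1/2}P_\pm\delta P_\pm\omega^{1/2}\big)<\infty .$$
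This is the expectation of the Fock Hamiltonian, and $N\le E/m$. A superscript $O$ means that an operator is constructed from the restrictions of the states to $D(O)$.

### 1.2 Previous results

Araki and Yamagami [AY1] proved that two states are quasi-equivalent if and only if their norms are equivalent and $\sqrt{1+\delta+\Sigma_0}-\sqrt{1+\Sigma_0}$ is Hilbert–Schmidt. Modular versions of this criterion are in [L, CM], and a recent treatment by purification is in [CCS]. Verch [V] proved local quasi-equivalence of Hadamard states. Junker and Schrohe [JS] extended it to adiabatic states of sufficiently high order. These results are qualitative.

The quantitative result we improve is [CS, Theorem 4.2]. For $\mathcal C=\mathbb R^n$, $\delta>0$ and $E<\infty$, it states
$$\Big\|\coth\frac{K_1}2-\Sigma_0\Big\|_1\le\frac{8E}m,\quad
\Big\|\operatorname{sech}\frac{K_1}2\Big\|_2^2\le\frac{8E}m,\quad
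\Big\|\operatorname{csch}\frac{K_1}2\Big\|_2^2\le\frac{16E}m\Big(1+\frac{8E}m\Big).\tag{1.2}$$
Positivity of $\delta$ excludes all squeezed vacua and all states with negative energy density somewhere. The extension to bounded regions is left open in [CS, §4.3].

The later paper [CMS] bounds relative modular Hamiltonians of states related by suitably localised unitaries, and [B] bounds the local entropy of wave packets by their energy. These results concern different quantities. I know of no earlier improvement of (1.2) and no earlier solution of the problem for bounded regions.

### 1.3 New results

For continuous $\varphi:[-\frac\pi2,\frac\pi2]\to\mathbb C$, put
$$[\varphi]=\sup_{a\ne b}\ \tfrac12\,|\varphi(a)-\varphi(b)|\,\Big|\sin\frac{a+b}2\,\cot\frac{a-b}2\Big|\ \le\ \operatorname{Lip}(\varphi).$$
In §2 we define a divergence $\mathcal N(\mu_1,\mu_0)\in[0,\infty]$ for any two states on any $(D,\sigma)$.

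**Theorem 1.**

**(a)** $\mathcal N$ does not increase under restriction to a subspace. It is the supremum of its values on finite-dimensional subspaces. It is lower semicontinuous along pointwise convergent sequences of states $\mu_1$.

**(b)** $\mathcal N<\infty$ if and only if the states are quasi-equivalent. In that case, whenever $[\varphi]<\infty$,
$$\|\varphi(\Theta_1)-\varphi(\Theta_0)\|_2^2\le8[\varphi]^2\,\mathcal N.\tag{1.3}$$

**(c)** If $\mu_0$ is pure and $\delta$ is bounded, then $\mathcal N\le N$. For arbitrary $\mu_0$ and bounded $\delta\ge0$, we have $\mathcal N\le\frac14\operatorname{tr}\delta$.

For the scalar field, write $\mathcal N_O$ for the divergence between $\mu$ and the vacuum on $D(O)$.

**Theorem 2 (total energy).** Let $\mu$ have finite energy $E$, with no sign condition on $\delta$.

**(a)** For every open $O\subset\mathcal C$ we have $\mathcal N_O\le E/m$. In particular,
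$$\Big\|\operatorname{sech}\frac{K_1^O}2-\operatorname{sech}\frac{K_0^O}2\Big\|_2^2+\Big\|\tanh\frac{K_1^O}2-\tanh\frac{K_0^O}2\Big\|_2^2\le\frac{8E}m.\tag{1.4}$$

**(b)** For $O=\mathcal C$,
$$\Big\|\coth\frac{K_1}2-\Sigma_0\Big\|_1\le\frac{4E}m,\quad
\Big\|\operatorname{sech}\frac{K_1}2\Big\|_2^2\le\frac{8E}m,\quad
\Big\|\operatorname{csch}\frac{K_1}2\Big\|_2^2\le\frac{8E}m\Big(1+\frac Em\Big).$$

**(c)** On $\mathbb R^n$, each bound in (b) is optimal for every value of $E$. No constant smaller than $8$ works in (1.4) for all balls.

**(d)** Let $O\subset\mathbb R^n$ be nonempty, bounded and open, with $K_0^O$ injective so that $\coth(K_0^O/2)$ is defined. There are Hadamard states with $\delta\ge0$ and arbitrarily small energy for which $\coth(K_1^O/2)-\coth(K_0^O/2)$ is unbounded on its natural domain. The same holds for $\operatorname{csch}$.

To state the local bound, let $\mathcal E=H^1\oplus L^2$ and
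$$e[u]=u_1^2+|\nabla u_0|^2+m^2u_0^2,\qquad \|u\|_{\mathcal E}^2=\int e[u]=\|\omega^{1/2}u\|^2 .$$
Call $\mu$ *regular* if for each relatively compact open $V$ there are $\lambda_k\in\mathbb R$ and $u_k\in\mathcal E$ with
$$(\mu-\mu_0)(f,g)=\sum_k\lambda_k\,\sigma(u_k,f)\,\sigma(u_k,g)\quad(f,g\in D(V)),\qquad\sum_k|\lambda_k|\,\|u_k\|_{\mathcal E}^2<\infty.\tag{1.5}$$

The states in (1.2) are regular with $\lambda_k\ge0$, as one sees by diagonalising $\omega^{1/2}\delta\omega^{1/2}$. Hadamard states, for which $\mu-\mu_0$ has a smooth kernel, are also regular. Indeed, after a cutoff that kernel is trace class even when multiplied by arbitrary powers of $\omega$.

In the domain of dependence of $V$, the energy density relative to the vacuum is
$$\epsilon_\mu(t,x)=\tfrac14\sum_k\lambda_k\,e[U_tu_k](x).$$
Its integral over a small open set is the trace there of the usual point-split kernel. It is therefore independent of the representation (1.5).

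Fix an even $h\in C_c^\infty(-1,1)$ with $h\ge0$ and $\int h=1$. Put $h_\tau(t)=\tau^{-1}h(t/\tau)$ and $O_r=\{x:\operatorname{dist}(x,O)<r\}$. For relatively compact $O$, define
$$E_{O,\tau}(\mu)=\int h_\tau(t)\int_{O_{5\tau}}\epsilon_\mu(t,x)\,dx\,dt .$$
In §4.5 this definition is extended by mollification to every state whose two-point function is a distribution.

Finally, put $\Lambda=m/\omega$ and
$$\nu(W)=\|1_W\Lambda^n\|_2^2+m^{-2}\|1_W\nabla\Lambda^{n+1}\|_2^2,$$
with Hilbert–Schmidt norms taken on $L^2$. This is finite for relatively compact $W$, by local elliptic regularity and Sobolev embedding. On $\mathbb R^n$ it is a dimensional constant times $m^n|W|$.

**Theorem 3 (local energy).** Let $O$ be open and relatively compact, let $\tau>0$, and put $c_\tau=\max\{1,\pi^2/(2m\tau)^2\}$.

**(a)** For each integer $j\ge2n+2$ there is a constant $C_j$, depending only on $j,n,h$, such that every state with a distributional two-point function satisfies
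$$\mathcal N_O\le c_\tau\,e^{2\rho}\Big(\frac{E_{O,\tau}(\mu)}m+2\rho\Big),\qquad \rho=C_j\,(m\tau)^{-j}\,\nu(O_{5\tau}).\tag{1.6}$$
In particular, if $E_{O,\tau}(\mu)<\infty$ for some $\tau>0$, then $\mu$ is quasi-equivalent to the vacuum on $O$.

**(b)** If $\mu$ is regular with $\lambda_k\ge0$, then
$$\mathcal N_O\le\frac{c_\tau}m\int_{O_\tau}\epsilon_\mu(0,x)\,dx .$$
If in addition $O$ has Lipschitz boundary, then $\mathcal N_O\le\frac{C_O}m\int_O\epsilon_\mu(0,x)\,dx$, with $C_O$ independent of the state.

By (1.3), each of these right sides can replace $E/m$ in (1.4). They apply to states of infinite total energy, such as thermal states on $\mathbb R^n$.

For fixed $O\subset\mathbb R^n$ and $\tau\to\infty$, we eventually have $c_\tau=1$, and $\rho$ can be taken to decay like any prescribed inverse power of $\tau$. Thus (1.6) recovers the optimal constant. An additive term is unavoidable whenever the local energy can be negative.

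We use three standard inequalities for bounded operators:

- $\|\sqrt A-\sqrt{A'}\|_2^2\le\|A-A'\|_1$ for $A,A'\ge0$ (Powers–Størmer [PS]).
- $\||A|-|A'|\|_2\le\sqrt2\,\|A-A'\|_2$ (Araki–Yamagami [AY2]).
- For $C\ge c>0$,
$$\|Z\|_p\le\tfrac1{2c}\|CZ+ZC\|_p,\tag{1.7}$$
which follows from $Z=\int_0^\infty e^{-tC}(CZ+ZC)e^{-tC}\,dt$.

## 2. The divergence: proof of Theorem 1

### 2.1 Definition and part (a)

On the Hilbert–Schmidt operators $x:\mathcal K_0\to\mathcal K_1$, define commuting self-adjoint operators
$$\mathsf ax=\Theta_1x,\qquad \mathsf bx=x\Theta_0,\qquad \mathsf c=\cos\frac{\mathsf a+\mathsf b}2 .$$
Let $\mathcal T=D_{\mathbb C}\otimes\overline{D_{\mathbb C}}$ be the dense subspace of finite sums $x=\sum_i|f_i\rangle\langle g_i|$ with $f_i,g_i\in D_{\mathbb C}$. On it put
$$\ell(x)=\sum_i(\mu_1-\mu_0)(f_i,g_i),\qquad M(x)=\|\mathsf cx\|_2^2 .$$

**Definition.** $\mathcal N(\mu_1,\mu_0)$ is the least nonnegative constant such that
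$$|\ell(x)|^2\le8\,\mathcal N\,M(x)\quad\text{for all }x\in\mathcal T.\tag{2.1}$$
It is $\infty$ if there is no such constant.

Functions of $\Theta$ do not commute with restriction. We therefore express $M$ through forms that do. The formula below uses the Pusz–Woronowicz geometric mean [PW], in the spirit of Kosaki's variational formula for relative entropy [K].

Define positive quadratic forms on $\mathcal T$ by
$$p_\pm(x)=\sum_{i,l}(\mu_1\pm i\sigma)(f_i,f_l)\,(\mu_0\mp i\sigma)(g_l,g_i).$$
They are represented by the commuting operators $\mathsf p_\pm=(1\pm\sin\mathsf a)(1\mp\sin\mathsf b)$. The addition formula for the cosine gives
$$4\mathsf c^2=\mathsf p_++\mathsf p_-+2\sqrt{\mathsf p_+\mathsf p_-}.$$
For $t>0$, minimisation in the joint spectral representation and the density of $\mathcal T$ give
$$r_t(x):=\inf_{y\in\mathcal T}\{p_+(y)+t\,p_-(x-y)\}=\Big\langle x,\frac{t\,\mathsf p_+\mathsf p_-}{\mathsf p_++t\,\mathsf p_-}\,x\Big\rangle,$$
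with $0/0=0$. Since $\int_0^\infty\frac{tpq}{p+tq}\,t^{-3/2}dt=\pi\sqrt{pq}$ for $p,q\ge0$, we obtain
$$M(x)=\frac{p_+(x)+p_-(x)}4+\frac1{2\pi}\int_0^\infty r_t(x)\,t^{-3/2}dt.\tag{2.2}$$
The bound $r_t(x)\le\min\{p_+(x),tp_-(x)\}$ supplies an integrable majorant for the limits below.

*Monotonicity.* Restriction to a subspace leaves $\ell$ and $p_\pm$ unchanged on the smaller tensor space. It can only increase the infimum $r_t$, and hence $M$. So it cannot increase $\mathcal N$.

*Finite-dimensional approximation.* Fix $x$. Choose increasing finite-dimensional subspaces, containing the vectors in $x$, whose infima converge to $r_t(x)$ for every rational $t$. These infima increase with $t$, and $r_t(x)$ is continuous in $t$, so they converge for every $t$. By (2.2) the corresponding values of $M$ converge to $M(x)$. Now pass to the limit in (2.1).

*Semicontinuity.* Under pointwise convergence of $\mu_1$, the quantities $\ell$ and $p_\pm$ converge pointwise. Thus $r_t(x)$ is upper semicontinuous, and so is $M(x)$ by the reverse Fatou lemma. Pass to the limit in (2.1) again. This proves (a).

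### 2.2 The estimate (1.3)

Suppose $\mathcal N<\infty$. Take $x=|f\rangle\langle f|$ in (2.1) and use $0\le\mathsf c\le1$. The ratio $z=\mu_1(f,f)/\mu_0(f,f)$ then satisfies $(z-1)^2\le8\mathcal Nz$. So the norms are equivalent.

For any two states with equivalent norms, put
$$S=\tfrac12(B-B^{-1}),\qquad C=\tfrac12(B+B^{-1})\ge1 .$$
After identifying $\mathcal K_1$ with $\mathcal K_0$, we have $x=\sum_i|Bf_i\rangle\langle g_i|$ and $\ell(x)=2\operatorname{tr}(x^*S)$. The Riesz representation theorem gives
$$2\mathcal N=\min\{\|Y\|_2^2:\ Y\text{ Hilbert–Schmidt},\ S=\mathsf cY\},\tag{2.3}$$
with $\min\emptyset=\infty$. In particular, $S$ and $B-1$ are Hilbert–Schmidt when $\mathcal N<\infty$.

Let $Y$ be the minimiser. By (1.1), $\Sigma_1(C+S)=(C-S)\Sigma_0$. That is,
$$\Sigma_1C-C\Sigma_0=-(\Sigma_1S+S\Sigma_0).\tag{2.4}$$
Partition $[-\frac\pi2,\frac\pi2]$ into consecutive intervals of equal length. Let $\Pi_i$ and $\Pi_l'$ be the corresponding spectral projections of $\Theta_1$ and $\Theta_0$.

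For $|i-l|\ge2$, the $(i,l)$ block of (2.4) is a Sylvester equation with separated spectra. Its unique bounded solution is
$$\Pi_iC\Pi_l'=-\frac{\sin\mathsf a+\sin\mathsf b}{\sin\mathsf a-\sin\mathsf b}\,\Pi_iS\Pi_l'
=-\sin\frac{\mathsf a+\mathsf b}2\,\cot\frac{\mathsf a-\mathsf b}2\ \Pi_iY\Pi_l' .$$

Put $Z=\varphi(\Theta_1)C-C\varphi(\Theta_0)$. Its blocks with $|i-l|\ge2$ are obtained by applying $\varphi(\mathsf a)-\varphi(\mathsf b)$ to the last formula. Its three remaining block diagonals tend to zero in operator norm as the mesh tends to zero, because $\varphi$ is uniformly continuous. Lower semicontinuity of $\|\cdot\|_2$ now gives
$$\|Z\|_2^2\le\int_{a\ne b}|\varphi(a)-\varphi(b)|^2\sin^2\frac{a+b}2\,\cot^2\frac{a-b}2\ d\xi(a,b).\tag{2.5}$$
Here $\xi$ is the joint spectral measure of $(\mathsf a,\mathsf b)$ in the vector $Y$. Its total mass is $2\mathcal N$, so the integral is at most $8[\varphi]^2\mathcal N$.

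If $\varphi$ is real, then $G=\varphi(\Theta_1)-\varphi(\Theta_0)$ satisfies $CG+GC=Z+Z^*$. By (1.7), $\|G\|_2\le\|Z\|_2$. For complex $\varphi$, apply this to the real and imaginary parts and add the two integrals (2.5). This proves (1.3).

### 2.3 Quasi-equivalence

By (1.1),
$$\sqrt{B^2\pm\Sigma_0}=\big|\sqrt{1\pm\Sigma_1}\,B\big|.\tag{2.6}$$

Suppose $\mathcal N<\infty$. The function $\sqrt{1+\sin\theta}=\sqrt2\sin(\frac\theta2+\frac\pi4)$ is Lipschitz, and $B-1$ is Hilbert–Schmidt. By (1.3), $\sqrt{1+\Sigma_1}\,B-\sqrt{1+\Sigma_0}$ is therefore Hilbert–Schmidt. Equation (2.6), the inequality of [AY2] and the criterion of [AY1] give quasi-equivalence.

Conversely, suppose the states are quasi-equivalent. By [AY1] and complex conjugation, both operators $W_\pm=\sqrt{B^2\pm\Sigma_0}-\sqrt{1\pm\Sigma_0}$ are Hilbert–Schmidt. We have
$$B^2-1=\sqrt{B^2\pm\Sigma_0}\,W_\pm+W_\pm\sqrt{1\pm\Sigma_0}.$$
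Polar decomposition in (2.6) gives partial isometries $V_\pm$ with
$$2S=\sqrt{1\pm\Sigma_1}\,V_\pm W_\pm+B^{-1}W_\pm\sqrt{1\pm\Sigma_0}.$$
Hence, for either sign and every Hilbert–Schmidt $x$,
$$|\operatorname{tr}x^*S|^2\le\text{const}\cdot\langle x,(2\pm\sin\mathsf a\pm\sin\mathsf b)x\rangle .$$
Split $x$ according to the sign of $\sin\mathsf a+\sin\mathsf b$, and use the smaller bound on each part. On our square we have $\cos\frac{a-b}2\ge|\sin\frac{a+b}2|$, so
$$2-|\sin a+\sin b|\le2\cos^2\frac{a+b}2 .$$
This gives (2.1) with a finite constant and completes (b).

### 2.4 Part (c)

Let $\mu_0$ be pure, $\delta$ bounded and $N<\infty$. The operator $B$ has a bounded inverse, since
$$\|f\|^2=|\sigma(f,\Sigma_0f)|\le\|Bf\|\,\|B\|\,\|f\|.$$
Put
$$Y=\sum_\pm\Big(\frac{1\mp\Sigma_1}2\Big)^{1/2}BP_\pm .$$
Then $\|Y\|_2^2=\frac12\sum_\pm\operatorname{tr}P_\pm(B^2\mp\Sigma_0)P_\pm=2N$.

On the range of $P_\pm$ we have $\Theta_0=\pm\frac\pi2$, and $\cos^2\frac{a\pm\pi/2}2=\frac12(1\mp\sin a)$. Also $\Sigma_1BP_\pm=\pm B^{-1}P_\pm$. Therefore
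$$\mathsf cY=\sum_\pm\tfrac12(1\mp\Sigma_1)BP_\pm=S,$$
and (2.3) gives $\mathcal N\le N$.

For arbitrary $\mu_0$, its one-particle structure embeds $D$ in a complex Hilbert space whose inner product restricts to $\mu_0+i\sigma$ [CS, §2]. The real part of that inner product is a pure state. Extend $\delta\ge0$ by zero on the real orthogonal complement of $D$. The extended state has $N=\frac14\operatorname{tr}\delta$, and monotonicity finishes the proof. ∎

**Remark (the class of functions is optimal).** On $\mathbb R^2$ with its standard symplectic form, take the states $\mu_r=\cosh(2r)\,\mathrm{id}$, $r\ge0$. Formula (2.3) gives $\mathcal N(\mu_r,\mu_{r'})=\sinh^2(r-r')$. The eigenvalues of $\Theta$ are $\pm\theta$, where $\sin\theta=\operatorname{sech}2r$ and $d\theta/dr=-2\sin\theta$.

Suppose a continuous $\varphi$ obeys (1.3) with some finite constant in place of $8[\varphi]^2$. Then $\varphi$ is locally Lipschitz away from $0$ and $\theta\varphi'(\theta)$ is bounded. This forces $[\varphi]<\infty$: use the derivative bound when $\frac12\le a/b\le2$, and $|a+b|\le3|a-b|$ otherwise.

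## 3. Total energy: proof of Theorem 2

**(a)** Theorem 1 gives $\mathcal N_O\le\mathcal N_{\mathcal C}\le N\le E/m$. Apply (1.3) with $\varphi(\theta)=e^{i\theta}$.

**(b)** The middle estimate follows from (a), since $\cos\Theta_0=0$.

For the first estimate, put $\tilde B=\Sigma_0B\Sigma_0$. The inequality $\Sigma_1^2\le1$ says that $\tilde B^{-2}\le B^2$. The square root is operator monotone, so $G:=B-\tilde B^{-1}\ge0$. Moreover,
$$2\sum_\pm P_\pm\delta P_\pm=B^2+\tilde B^2-2=(\tilde B-\tilde B^{-1})^2+G^2+G\tilde B^{-1}+\tilde B^{-1}G .$$
Since $B-1$ is Hilbert–Schmidt, the first two terms on the right are trace class. By (1.7), so is $G$. Taking traces,
$$4N=\operatorname{tr}G\tilde B^{-1}+\tfrac12\|G\|_2^2+\tfrac12\|\tilde B-\tilde B^{-1}\|_2^2.\tag{3.1}$$

For a contraction $U$, write
$$\tilde BU=(U-1)+\tilde B^{-1}+Z,\qquad Z=(\tilde B-1)U+1-\tilde B^{-1}.$$
If $w$ is a unit eigenvector of $\tilde B$ with eigenvalue $b$, then
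$$\|Z^*w\|\le|b-1|+|1-b^{-1}|=|b-b^{-1}|.$$
Summing squares over an eigenbasis gives $\|Z\|_2\le\|\tilde B-\tilde B^{-1}\|_2$. Also $\operatorname{Re}\operatorname{tr}G(U-1)\le0$. By (3.1),
$$\operatorname{Re}\operatorname{tr}G\tilde BU\le\operatorname{tr}G\tilde B^{-1}+\|G\|_2\|Z\|_2\le4N .$$
Thus $\|G\tilde B\|_1\le4N$. This is the first estimate, because
$$T:=\coth(K_1/2)-\Sigma_0=B\Sigma_0B-\Sigma_0=G\tilde B\Sigma_0 .$$

The self-adjoint operator $T$ changes sign under complex conjugation. Its nonzero eigenvalues therefore come in opposite pairs, so $\|T\|_2^2\le\frac12\|T\|_1^2$. Hence
$$\|\operatorname{csch}(K_1/2)\|_2^2=\operatorname{tr}\big((\Sigma_0+T)^2-1\big)\le2\|T\|_1+\tfrac12\|T\|_1^2\le8N(1+N).$$

**(c)** Let $p$ be an orthogonal projection of real rank $2k$ that commutes with $J$ and has range in the spectral subspace $\{\omega\le m+\varepsilon\}$. The state with $\delta=(2N/k)p$ has particle number $N$ and $mN\le E\le(m+\varepsilon)N$. The three left sides in (b) equal
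$$4N,\qquad 2k\big(1-(1+2N/k)^{-2}\big),\qquad 8N+8N^2/k .$$
Choose $N$ to give the prescribed energy and let $\varepsilon\to0$. Let $k\to\infty$ for the second bound, and take $k=1$ for the third.

Now let $q_R$ be the orthogonal projection onto $\mathcal H(\{|x|<R\})$. As $R\to\infty$, $q_R\to1$ strongly. So the local operators $q_R\Sigma_0q_R$ and $(1+q_R\delta q_R)^{-1/2}$ converge strongly to $\Sigma_0$ and $B^{-1}$. By (1.1), the local difference of the $\operatorname{sech}$ operators converges strongly to the global one. Lower semicontinuity of $\|\cdot\|_2$ shows that any constant valid for all balls is valid globally. It is therefore at least $8$.

**(d)** Take $u=(u_0,0)\in D$ with $u_0=1$ on $O$. For $\lambda>0$, put $\mu=\mu_0+\lambda\,\sigma(u,\cdot)\,\sigma(u,\cdot)$. This is a Hadamard state of energy $\frac\lambda4\|u\|_{\mathcal E}^2$. Represent $\sigma(u,\cdot)$ on $\mathcal H(O)$ by a vector $v\in\mathcal H(O)$. Then $B^O=1+b|v\rangle\langle v|$ with $b>0$.

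We claim that $v\notin\operatorname{ran}\Sigma_0^O$. Suppose $v=\Sigma_0^Ow$. Then $\sigma(u,f)=i\sigma(w,f)$ for all $f\in D(O)$, so $w_0$ is a nonzero constant on $O$. It vanishes almost everywhere outside $O$, being an $L^2$-limit of functions supported in $O$. Thus $1_O\in H^{1/2}(\mathbb R^n)$.

This is impossible. The function
$$g(y)=\|1_O(\cdot+y)-1_O\|_{L^2}^2=\|1_O(\cdot+y)-1_O\|_{L^1}$$
is subadditive and equals $2|O|$ for large $|y|$. Hence $g(y)\ge c|y|$ for $|y|\le1$, with $c>0$. The squared $H^{1/2}$ seminorm $\int g(y)|y|^{-n-1}dy$ therefore diverges, which proves the claim.

Put $A=(\Sigma_0^O)^{-1}$. For $x\in\operatorname{dom}A\cap v^\perp$, the difference of the $\coth$ operators is
$$(B^OAB^O-A)x=b\,\langle v,Ax\rangle\,v .$$
Since $A$ is self-adjoint and $v\notin\operatorname{dom}A$, the functional $\langle v,A\,\cdot\rangle$ is unbounded on $\operatorname{dom}A$. It remains unbounded on the kernel of the bounded functional $\langle v,\cdot\rangle$.

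The assertion for $\operatorname{csch}$ follows because $\coth(k/2)-\operatorname{csch}(k/2)=\tanh(k/4)$ is bounded. ∎

## 4. Local energy: proof of Theorem 3

The plan is to extend the restricted state to a state with controlled particle number and then apply Theorem 1.

We use the following standard facts on complete manifolds (see [Ch] for self-adjointness and propagation).

- $U_t$ has propagation speed at most one, and $\int_We[u]\le\int_{W_\tau}e[U_tu]$ for open $W$ and $|t|<\tau$.
- Bounded Lipschitz functions act boundedly on $\mathcal H$ by multiplication. This follows by interpolation between $L^2$ and $H^1$, and duality.
- Consequently, an element of $\mathcal H$ with compact support in $V$ belongs to $\mathcal H(V)$.

In §§4.1–4.4, $\mu$ is regular and we fix a representation (1.5) for $V=O_{7\tau}$. That representation and the inequalities $\mu\pm i\sigma\ge0$ extend by continuity to $\mathcal H(V)$.

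### 4.1 A cutoff estimate and part (b)

For open $W$, let $\zeta_W(x)=\cos\big(\frac\pi2\min\{1,\operatorname{dist}(x,W)/\tau\}\big)$. Then
$$m\|\zeta_Wu\|^2\le c_\tau\int_{W_\tau}e[u]\qquad(u\in\mathcal E).\tag{4.1}$$
To see this, write $\zeta=\zeta_W$ and use $m\omega^{-1}\le1$ and $m\omega\le\frac12(\omega^2+m^2)$:
$$m\|\zeta u\|^2\le\int\Big(\zeta^2u_1^2+\tfrac12|\nabla(\zeta u_0)|^2+m^2\zeta^2u_0^2\Big)\le\int_{W_\tau}\Big(u_1^2+|\nabla u_0|^2+(|\nabla\zeta|^2+m^2\zeta^2)u_0^2\Big).$$
Since $|\nabla\zeta|^2\le(\frac\pi{2\tau})^2(1-\zeta^2)$, the last coefficient is at most $c_\tau m^2$.

Now let $\lambda_k\ge0$, and let $u_k'\in\mathcal H$ agree with $u_k$ on $O$, with $\sum_k\lambda_k\|u_k'\|^2<\infty$. The state $\mu_0+\sum_k\lambda_k\sigma(u_k',\cdot)\sigma(u_k',\cdot)$ agrees with $\mu$ on $D(O)$. Theorem 1 gives
$$\mathcal N_O\le\tfrac14\sum_k\lambda_k\|u_k'\|^2 .$$
Taking $u_k'=\zeta_Ou_k$ and using (4.1) proves the first claim of (b). For the second, apply a bounded extension operator $H^1(O)\oplus L^2(O)\to\mathcal E$ to $u_k|_O$, and use $m\|u_k'\|^2\le\|u_k'\|_{\mathcal E}^2$.

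### 4.2 Two lemmas for perturbations of either sign

When some $\lambda_k$ are negative, this argument fails in two places. Cutting off the $u_k$ need not produce a state, and (4.1) cannot be summed with the weights $\lambda_k$. The next two lemmas deal with these difficulties in turn.

**Lemma 4 (extension).** Let $X$ be a bounded operator on $\mathcal H$ with
$$X^*J=JX,\qquad X\mathcal H\subset\mathcal H(V),\qquad Xf=f\quad(f\in D(O)).$$
Suppose $\|X-A\|_1\le\eta$ for a symmetric contraction $A$ commuting with $J$. Put $\kappa=(1+\eta)^2$. Then
$$4\mathcal N_O\le\sum_k\lambda_k\|Xu_k\|^2+2(\kappa-1).$$

*Proof.* Expanding $X=A+(X-A)$ gives
$$\|X^*X-A^2\|_1\le\kappa-1,\qquad\|X^2-A^2\|_1\le\kappa-1.\tag{4.2}$$
The operator $Y=J-X^*JX=J(1-X^2)$ is antisymmetric and vanishes on $D(O)$.

Let $D_0\subset D(O)$ be finite-dimensional. Let $p$ be a finite-rank orthogonal projection that commutes with $J$ and whose range contains $D_0$. On $p\mathcal H$ define
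$$\tilde\mu(f,g)=\mu(Xf,Xg)+\langle f,|pYp|\,g\rangle .$$
The second term is the usual noise term of a Gaussian channel. We have $\sigma(f,g)=\sigma(Xf,Xg)+\langle f,Yg\rangle$ and $|pYp|\pm i\,pYp\ge0$. Thus $\tilde\mu$ is a state, and it agrees with $\mu$ on $D_0$.

The vacuum is pure on $p\mathcal H$. Using Theorem 1 and $\sigma(u_k,Xf)=\sigma(Xu_k,f)$, we get
$$4\mathcal N(\mu|_{D_0},\mu_0|_{D_0})\le4N(\tilde\mu)=\sum_k\lambda_k\|pXu_k\|^2+\operatorname{tr}p(X^*X-1)p+\|pYp\|_1 .$$
By (4.2), the last two terms together are at most
$$\operatorname{tr}p(A^2-1)p+\|Jp(1-A^2)p\|_1+2(\kappa-1)=2(\kappa-1),$$
where the cancellation uses $1-A^2\ge0$. Let $p\uparrow1$, using dominated convergence in the sum. Then take the supremum over $D_0$, using Theorem 1(a). ∎

The next lemma is an abstract form of a quantum energy inequality; compare [F].

**Lemma 5.** Let $q\ge0$ be a continuous quadratic form on $\mathcal E$ that is closable in $\mathcal H$. Suppose $q$ vanishes on $D(\mathcal C\setminus\Gamma)$ for a compact set $\Gamma\subset V$. Suppose also that $q(u)-q(Ju)=\langle u,Tu\rangle$, with $T$ symmetric and trace class. Then
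$$\sum_k\lambda_k\,q(u_k)\ge-\tfrac12\|T\|_1 .$$

*Proof.* Let $Z\ge0$ be the self-adjoint operator of the closure of $q$. Then $Z-J^*ZJ=T$. For $s>0$, put $Z_s=Z(1+sZ)^{-1}$ and $L=Z_s^{1/2}$. The resolvent identity gives
$$Z_s-J^*Z_sJ=(1+sZ)^{-1}\,T\,(1+sJ^*ZJ)^{-1}.$$
By the Powers–Størmer inequality, $\|L-J^*LJ\|_2^2\le\|T\|_1$.

For $u\in D(\mathcal C\setminus\Gamma)$ we have $Lu=0$, so $\sigma(u,JLy)=-\langle Lu,y\rangle=0$ for every $y$. Thus $JLy$ is supported in $\Gamma$ and belongs to $\mathcal H(V)$.

Put $\gamma=\sum_k\lambda_k|u_k\rangle\langle u_k|$, a trace-class operator. Applying $\mu\pm i\sigma\ge0$ to the vectors $JLy$, for complex $y$, gives $L\gamma L\ge-2LP_\pm L$ for both signs. Therefore
$$\sum_k\lambda_k\langle u_k,Z_su_k\rangle=\sum_\pm\operatorname{tr}P_\pm L\gamma LP_\pm\ge-2\sum_\pm\|P_\mp LP_\pm\|_2^2=-\tfrac12\|L-J^*LJ\|_2^2\ge-\tfrac12\|T\|_1 .$$
Let $s\to0$. Dominated convergence applies because $\sum_k|\lambda_k|\,q(u_k)<\infty$. ∎

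### 4.3 Time averaging

Both lemmas require objects that commute with $J$ up to trace class. Time averaging produces them. Put $\alpha=n+\frac12$.

**Lemma 6.** Let $b$ be a continuous bilinear form on $\mathcal E$ such that $b(\Lambda^\alpha u,\Lambda^\alpha v)=\langle u,T_0v\rangle$, with $T_0$ trace class. Put
$$b_\tau(u,v)=\int h_\tau(t)\,b(U_tu,U_tv)\,dt.$$
Then $b_\tau-b_\tau(J\cdot,J\cdot)$ is represented by a trace-class operator on $\mathcal H$. For $j\ge2n+2$, its trace norm is at most $\frac12C_j(m\tau)^{-j}\|T_0\|_1$, where $C_j$ depends only on $j,n,h$.

*Proof.* On the range of $P_\pm$ we have $J=\mp i$ and $U_t=e^{\mp it\omega}$. The form in question is therefore $2\sum_\pm b_\tau(P_\pm\cdot,P_\mp\cdot)$. On vectors of bounded spectral support for $\omega$, the form $b_\tau(P_+\cdot,P_-\cdot)$ is represented by
$$\int h_\tau(t)\,e^{it\omega}\Lambda^{-\alpha}P_+T_0P_-\Lambda^{-\alpha}e^{it\omega}\,dt .$$
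For $y>0$, integration by parts gives
$$\int h_\tau(t)e^{ity}dt=\frac{i^j}{(j-1)!}\int\!\!\int_0^\infty h_\tau^{(j)}(t)\,r^{j-1}e^{(it-r)y}\,dr\,dt .$$
Apply this, on each bounded spectral subspace, with $y$ the sum of left and right multiplication by $\omega$. The form is then represented by
$$\frac{i^j}{(j-1)!}\int\!\!\int_0^\infty h_\tau^{(j)}(t)\,r^{j-1}\,e^{(it-r)\omega}\Lambda^{-\alpha}P_+T_0P_-\Lambda^{-\alpha}e^{(it-r)\omega}\,dr\,dt .$$
We have $\|h_\tau^{(j)}\|_{L^1}=\tau^{-j}\|h^{(j)}\|_{L^1}$. Since $\omega\ge m$, we also have $\|\Lambda^{-\alpha}e^{-r\omega}\|^2\le\text{const}\cdot(mr)^{-2n-1}e^{-mr}$. So for $j\ge2n+2$ the integral converges in trace norm and obeys the required bound. The other sign follows by complex conjugation. ∎

This lemma fixes the constant $C_j$ in (1.6). Put $W=O_{5\tau}$ and define
$$\chi(x)=\min\{1,\max\{0,\,2-\operatorname{dist}(x,O)/\tau\}\},$$
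$$F=\int h_\tau(t)\,U_{-t}\,\chi\,U_t\,dt,\qquad Q(u)=\frac1m\int h_\tau(t)\int_We[U_tu]\,dx\,dt .$$

We apply Lemma 6 to two forms. To compute $T_0$, use the unitary $u\mapsto(\omega^{1/2}u_0,\omega^{-1/2}u_1)$ from $\mathcal H$ onto $L^2\oplus L^2$.

- For $b=\langle\cdot,\chi\,\cdot\rangle$, the operator $T_0$ becomes $\Lambda^n\chi\Lambda^{n+1}\oplus\Lambda^{n+1}\chi\Lambda^n$.
- For the symmetric form with $b(u,u)=m^{-1}\int_We[u]$, the operator $T_0$ is positive. Its trace is $\|1_W\Lambda^n\|_2^2+m^{-2}\|1_W\nabla\Lambda^{n+1}\|_2^2+\|1_W\Lambda^{n+1}\|_2^2$.

In both cases $\|T_0\|_1\le2\nu(W)$. Hence
$$\|F-J^*FJ\|_1\le\rho,\qquad Q(u)-Q(Ju)=\langle u,T_Qu\rangle\ \text{ with }\ \|T_Q\|_1\le\rho.\tag{4.3}$$

### 4.4 Part (a) for regular states

Multiplication by $\chi$ is symmetric with respect to $\sigma$, and $U_t$ preserves $\sigma$. Hence $F^*J=JF$. Finite propagation speed gives three further properties:

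1. $Ff=f$ for $f\in D(O)$.
2. $Fu$ is supported in $\overline{O_{3\tau}}$ for every $u\in\mathcal H$.
3. $Fu=0$ whenever $u$ vanishes on $O_{3\tau}$.

The operator $F_+=\frac12(F+J^*FJ)=\frac12(F+F^*)$ is symmetric and commutes with $J$, but it need not be a contraction. We therefore put
$$X=\sin\frac{\pi F}2,\qquad A=\sin\frac{\pi F_+}2 .$$
The power series of $\sin(\pi z/2)$ has real coefficients, vanishes at $0$ and equals $1$ at $z=1$. So $X^*J=JX$, and $X$ inherits properties 1–3. The operator $A$ is a symmetric contraction commuting with $J$.

By (4.3), $\|F-F_+\|_1\le\rho/2$. Expanding $e^{\pm i\pi F/2}$ in Dyson series around the unitaries $e^{\pm i\pi F_+/2}$ gives
$$\|X-A\|_1\le e^{\pi\rho/4}-1\le e^\rho-1 .$$
Thus Lemma 4 applies with $\kappa=e^{2\rho}$, and $\|X\|^2\le\kappa$.

By property 3, $Xu=X\zeta_{O_{3\tau}}u$. Estimate (4.1) and the classical local energy inequality now give
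$$\|Xu\|^2\le\frac{\kappa c_\tau}m\int_{O_{4\tau}}e[u]\le\kappa c_\tau\,Q(u)\qquad(u\in\mathcal E).$$
So $q(u)=\kappa c_\tau Q(u)-\|Xu\|^2$ is a nonnegative continuous form on $\mathcal E$. We check the other hypotheses of Lemma 5.

- The form $q$ vanishes on data supported outside $\Gamma=\overline{O_{6\tau}}$, by finite propagation speed.
- Write $\phi(t)=(U_tu)_0$. Then $mQ(u)$ is the squared $L^2(\mathbb R\times W)$ norm of $h_\tau^{1/2}(\partial_t\phi,\nabla\phi,m\phi)$. This vector tends to zero as a distribution when $u\to0$ in $\mathcal H$. Hence $Q$ is closable, and so is $q$.
- By (4.2) and (4.3), $q-q(J\cdot)$ is represented by an operator of trace norm at most $\kappa c_\tau\rho+2(\kappa-1)$.

Since $\sum_k\lambda_kQ(u_k)=4E_{O,\tau}(\mu)/m$, Lemma 5 gives
$$\sum_k\lambda_k\|Xu_k\|^2\le4\kappa c_\tau\frac{E_{O,\tau}(\mu)}m+\tfrac12\kappa c_\tau\rho+(\kappa-1).$$
Insert this in Lemma 4, and use $\kappa-1\le2\rho\kappa$ and $c_\tau\ge1$. The result is
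$$\mathcal N_O\le\kappa c_\tau\Big(\frac{E_{O,\tau}(\mu)}m+\frac\rho8+\frac{3\rho}2\Big),$$
which implies (1.6).

### 4.5 Part (a) for all distributional states

For $s>0$, let
$$R_s=\int h_s(t)\,U_t\,dt=\int h_s(t)\cos(t\omega)\,dt .$$
This is a symmetric contraction commuting with $J$. It has a smooth, properly supported kernel, and $R_sf\to f$ in $C_c^\infty$ as $s\to0$.

Given a state $\mu$ with a distributional two-point function, put
$$\mu^{(s)}=\mu_0+(\mu-\mu_0)(R_s\cdot,R_s\cdot).$$
This is a state, because
$$\mu^{(s)}\pm i\sigma=(\mu\pm i\sigma)(R_s\cdot,R_s\cdot)+\langle\cdot,(1-R_s^2)(1\pm\Sigma_0)\,\cdot\rangle\ge0 .$$
It is Hadamard, and $\mu^{(s)}\to\mu$ pointwise. Define
$$E_{O,\tau}(\mu)=\liminf_{s\to0}E_{O,\tau}(\mu^{(s)}).$$
For regular $\mu$ this agrees with the earlier definition. Indeed, mollification replaces $u_k$ by $R_su_k$, and the $R_s$ are contractions on $\mathcal E$ that converge strongly to $1$.

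Apply (1.6) to $\mu^{(s)}$, and let $s\to0$ along a sequence realising the lower limit. Lower semicontinuity (Theorem 1(a)) gives (1.6) for $\mu$. The statement on quasi-equivalence then follows from Theorem 1(b). ∎
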